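\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,theorem}
\usepackage[top=35mm,bottom=30mm,left=32mm,right=32mm]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Sum}[Thm]{Summary}
\newtheorem{Char}[Thm]{Characterisation}
{\theorembodyfont{\rmfamily}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Nota}[Thm]{Notation}}

\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\GO}{\mathcal{O}}
\newcommand{\mbb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\newcommand{\ul}{\underline}
\begin{document}
\title{Field modifications in Hilbert's 14th problem,\\ and rings of bounded polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
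\maketitle

\begin{abstract}
Let $k$ be an infinite field, and let $L$ be a subfield of $k(x_1,\dots,x_n)$ which contains $k$ and three algebraically independent polynomials. We show that some Cremona transformation turns $L$ into a counterexample to Hilbert's 14th problem, unless $k(x_1,\dots,x_n)$ is purely inseparable over $L$. This settles the field modification problem of S.~Kuroda over all infinite fields. In characteristic $0$ we also determine which algebras occur in Hilbert's problem: they are the rings of regular functions of normal varieties which can be embedded into a polynomial ring. In particular, every ring of bounded polynomials on a regular semialgebraic subset of $\mbb{R}^n$ is the intersection of a polynomial ring in $n+2$ variables with a subfield.
\end{abstract}

Let $K=k(x_1,\dots,x_n)$, and let $k\subseteq L\subseteq K$ be an intermediate field. Hilbert's 14th problem asks whether $R=L\cap k[x_1,\dots,x_n]$ is finitely generated (f.g.) over $k$. This holds if $\td_k R\le 2$, by a theorem of O.~Zariski \cite{Za}, and it fails in general, as M.~Nagata discovered \cite{Na2}. Refining a method of P.~Roberts \cite{Ro}, S.~Kuroda found counterexamples with $\td_k R=3$ in characteristic $0$ (\cite{Ku1}, \cite{Ku2}).

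S.~Krug \cite{Kr} gave the examples of \cite{Ku1} a geometric meaning. They are rings of regular functions on explicit threefolds, and for $k=\mbb{R}$ they are the rings of polynomials bounded on a thickened star in $\mbb{R}^3$. This answered a question which arose in the work of D.~Plaumann and C.~Scheiderer \cite{PS}. Further examples of this kind are due to P.~Mondal and T.~Netzer \cite{MN}. In the present article we go the other way. We start from a prescribed behaviour at infinity, and we produce it inside a \emph{given} field $L$, by changing the generators of $K$.

The ring $R$ depends on the extension $K|L$ and on the choice of these generators. One would like to know how much the extension alone can say about finite generation. Kuroda made this precise in \cite[Problem 1.2]{Ku3}. Call $L$ \emph{minimal} if $L=\Quot(R)$. This is no restriction in Hilbert's problem, since $R$ does not change if $L$ is replaced by $\Quot(R)$.
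\begin{quote}
\textbf{Field modification problem.} Let $L\ne K$ be minimal with $\td_k L\ge3$. Is there always a $\tau\in\Aut_k K$ such that $\tau(L)$ is minimal and a counterexample to Hilbert's 14th problem?
\end{quote}
Kuroda proved a stable version in characteristic $0$, which treats extensions of the form $K(z)|L(z)$ with a new variable $z$. His proof makes essential use of that variable. We solve the problem itself over every infinite field (Theorem \ref{A} and Corollary \ref{cA}). \emph{The answer is yes in characteristic $0$. In positive characteristic it is yes exactly if $K|L$ is not purely inseparable.} So among minimal fields, Zariski's theorem and the purely inseparable case (which includes $L=K$) are the only reasons for finite generation that depend on the extension alone. For example, the field of symmetric functions in three variables becomes a counterexample in suitable birational coordinates.

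Our second result concerns the algebras which can occur. Zariski's version of the problem allows any normal f.g. algebra in place of $k[x_1,\dots,x_n]$. The resulting algebras are known to be the rings $\GO(U)$ of regular functions of normal varieties $U$, and they include the rings of bounded polynomials on regular semialgebraic sets (Summary \ref{su}). We obtain the corresponding statement for Hilbert's original version. \emph{If $k$ has characteristic $0$ and $\td_L K\ge2$, then every ring $\GO(U)\subseteq k[x_1,\dots,x_n]$, with $U$ a normal variety with function field $L$, equals $L\cap k[y_1,\dots,y_n]$ for suitable generators $y_i$ of $K$} (Theorem \ref{B}). The characterisation stated in the abstract follows, and so does a general converse to Krug's construction. Both are given in the Appendix. There we also show that minimality cannot simply be dropped from Kuroda's problem.

We do not treat finite ground fields, and we do not know whether Theorem \ref{B} extends to all $L\ne K$ with $\td_L K\le1$.

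\section{Preliminaries}

Throughout, $k$ is an infinite field, $K=k(x_1,\dots,x_n)$, and $L$ is an intermediate field of $K|k$. Varieties are irreducible, and valuations are trivial on $k$.

\begin{Def}
(i) A \emph{polynomial model} of $K$ is a subring $A=k[y_1,\dots,y_n]$ with $\Quot(A)=K$. If $\tau\in\Aut_kK$ sends $y_i$ to $x_i$, it maps $L\cap A$ onto $\tau(L)\cap k[x_1,\dots,x_n]$. We may therefore keep $L$ fixed and vary the model.

(ii) A valuation $v$ of a function field, with valuation ring $\GO_v$, is \emph{divisorial} if $\GO_v$ is the local ring of a prime divisor on a normal variety with this function field.

(iii) For $S\subseteq\mbb{R}^n$ semialgebraic, $B_{\mbb{R}^n}(S)$ is the ring of real polynomials which are bounded on $S$. The set $S$ is \emph{regular} if its interior is dense in it.
\end{Def}

\begin{Sum}\label{su} (Zariski, Nagata, Krug)

(i) (\cite{Za}, \cite{Na1}) If $A$ is a polynomial model and $\td_k(L\cap A)\le2$, then $L\cap A$ is f.g.

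(ii) (\cite{Na1}, \cite{Wi}; cf.\ the Appendix of \cite{Kr}) For a $k$-algebra $R$ the following are equivalent: $R$ is the intersection of a normal f.g.\ $k$-domain with a subfield, containing $k$, of its quotient field; $R\cong\GO(U)$ for a normal variety $U$; $R\cong\GO(U)$ for a normal quasiaffine variety $U$.

(iii) (\cite[Appendix]{Kr}, building on \cite{PS}) If $S\subseteq\mbb{R}^n$ is semialgebraic and regular, then $B_{\mbb{R}^n}(S)\cong\GO(U)$ for a nonsingular $\mbb{R}$-variety $U$.
\end{Sum}

\begin{Nota}
We write $P$ for the subfield of $K$ consisting of the elements which are purely inseparable over $L$. In characteristic $0$ we have $P=L$.
\end{Nota}

The following Lemma says that $L$ does not notice the removal of a general member of a pencil. For a variable $q$ and a minimal field in characteristic $0$, this is essentially \cite[Lemma 3.1]{Ku3}.

\begin{Lemma}\label{loss}
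Let $A$ be a factorial f.g.\ $k$-algebra with $\Quot(A)=K$, and let $q\in A\smallsetminus P$. Then for all but finitely many $\lambda\in k$,
\[L\cap A[1/(q-\lambda)]=L\cap A.\]
\end{Lemma}

\textbf{Proof:} As $q\notin P$, there is an $L$-embedding $\iota$ of $K$ into its algebraic closure with $\iota(q)\ne q$. Let $D$ be the domain generated by $A$, $\iota(A)$ and $1/(q-\iota(q))$. By Chevalley's theorem there is a nonzero $d\in A$ such that every prime ideal of $A$ not containing $d$ lies under a prime ideal of $D$. For all but finitely many $\lambda$, the elements $q-\lambda$ and $d$ are coprime.

Fix such a $\lambda$. Let $f\in L\cap A[1/(q-\lambda)]$, let $\pi$ be a prime factor of $q-\lambda$, and let $\mf{P}\subset D$ lie over $\pi A$. Since $q-\iota(q)$ is a unit, $\iota(q)-\lambda\notin\mf{P}$. Hence $f=\iota(f)\in D_{\mf{P}}$. The local ring $D_{\mf{P}}$ dominates the valuation ring $A_{(\pi)}$, so $D_{\mf{P}}\cap K=A_{(\pi)}$. Thus $f$ has no pole along any such $\pi$, and $f\in A$. \hfill $\square$

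\section{A star with six rays}\label{star}

Fix distinct $\lambda_1,\dots,\lambda_6\in k^*$ and distinct $\mu,\mu'\in k^*$. Set $(\mu_1,\dots,\mu_6):=(\mu,\mu,\mu',\mu,\mu',\mu')$. In a polynomial ring $k[a,b,c]$ define
\[\ell_j:=c-\mu_j-\frac{a}{\lambda_j}\quad(j=1,2,3),\qquad \ell_j:=c-\mu_j-\frac{b}{\lambda_j}\quad(j=4,5,6),\]
\[u:=\ell_1\ell_2\ell_3,\qquad u':=\ell_4\ell_5\ell_6.\]
The rays of our star follow three lines $\ell_j=0$ in the plane $b=0$, and three lines $\ell_j=0$ in the plane $a=0$. For $j\le3$, let $v_j$ be the monomial valuation of $k[a,c]=k[a,\ell_j]$ with $v_j(a)=-1$ and $v_j(\ell_j)=2$. For $j\ge4$, define $v_j$ on $k[b,c]$ in the same way.

\begin{Def}
Let $(\Omega,w)$ be a valued field over $k$, with values in $\mbb{Q}$. A point $z=(a_0,b_0,c_0)\in\Omega^3$ \emph{lies on the $j$-th ray}, for $j\le3$, if
\[w(a_0)\ge-1,\qquad w(b_0)\ge1,\qquad w(c_0)\ge-1,\qquad w(\ell_j(z))\ge2.\]
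For $j\ge4$ the roles of $a_0$ and $b_0$ are exchanged.
\end{Def}

\begin{Lemma}\label{six}
(i) Let $\varphi\in k[a,c]$ and $\varphi'\in k[b,c]$ satisfy $v_j(\varphi)\ge0$ for $j\le3$, $v_j(\varphi')\ge0$ for $j\ge4$, and $\varphi(0,c)=\varphi'(0,c)$. Then $\varphi$ and $\varphi'$ are constant.

(ii) For every $m\ge0$ there is an $F_m\in k[a,b][c]$, monic of degree $m$ in $c$, such that $w(F_m(z))\ge-2$ for every point $z$ on any of the six rays.
\end{Lemma}

\textbf{Proof:} (i): Suppose $\varphi$ has degree $d>0$, and let $j\le3$. Each monomial $a^i\ell_j^{\,l}$ occurring in $\varphi$ has $i\le2l$. So the leading form of $\varphi$ is divisible by the $\lceil d/3\rceil$-th power of the linear part of $\ell_j$. These three linear parts are pairwise non-proportional. Hence $3\mid d$, and the leading form of $\varphi$ is a constant multiple of that of $u^{d/3}$. Since $v_j(u)\ge0$ for $j\le 3$, induction on $d$ gives $\varphi=\Phi(u)$ for a polynomial $\Phi$ in one variable. Likewise $\varphi'=\Phi'(u')$. On the line $a=b=0$ we obtain
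\[\Phi\bigl((c-\mu)^2(c-\mu')\bigr)=\Phi'\bigl((c-\mu)(c-\mu')^2\bigr).\]
After subtracting a constant, $\Phi(0)=\Phi'(0)=0$. If the two sides are not zero, let $i,i'\ge1$ be the orders of $\Phi,\Phi'$ at $0$. Comparing orders at $c=\mu$ gives $2i=i'$, and at $c=\mu'$ it gives $i=2i'$. This is impossible.

(ii): Let $V$ be the span of the monomials $a^ib^l$ with $i\le l$, and $V'$ the span of those with $i\ge l$. Then $k[a,b]=V+V'$ and $1\in V\cap V'$. For $m=3i+r$ with $0\le r\le2$, set $p_m:=c^ru^i$ and $p_m':=c^r(u')^i$. Both are monic of degree $m$ in $c$. By induction on $m$, every polynomial of degree $<m$ in $c$ belongs to
\[\sum_{l<m}Vp_l+\sum_{l<m}V'p'_l.\]
Write $p_m-p_m'=G+G'$ accordingly, and set $F_m:=p_m-G=p_m'+G'$. At a point on one of the first three rays, $u$ and all elements of $V$ have value $\ge0$, while $c^r$ has value $\ge-2$. So the expression $p_m-G$ gives $w(F_m(z))\ge-2$. On the other three rays use $p_m'+G'$. \hfill $\square$

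The division argument in (ii) is related to those in \cite[Section 2]{Ku3} and \cite[Section 3]{MN}. The obstruction in (i) consists of two fibrations which are incompatible along a common curve. Obstructions of this type are familiar from the study of semiample line bundles on reducible schemes, cf.\ \cite{Ke}.

\section{Realisation of the star in a polynomial model}

\begin{Thm}\label{A}
Let $A$ be a polynomial model of $K$ and $R:=L\cap A$. Suppose that $\td_kR\ge3$ and that $K|L$ is not purely inseparable. Then there is a polynomial model $A'$ of $K$ such that $R':=L\cap A'$ is not noetherian, and
\[R'\subseteq R\subseteq R'[1/\rho]\qquad\text{for some }0\ne\rho\in R'.\]
\end{Thm}

\textbf{Idea of construction of $A'$:} We change the model three times. Each change removes some hypersurfaces and inserts new ones at infinity. By Lemma \ref{loss}, we can arrange that only the inserted hypersurfaces affect the intersection with $L$. The first change inserts a hyperplane $t=0$, near which elements of $R$ approximate powers of three coordinates. The second replaces this hyperplane by two components, which play the role of the planes $b=0$ and $a=0$ of Section \ref{star}. The third attaches the six rays. By Lemma \ref{six} (i), the functions in $R'$ are then essentially constant along $t=0$. By Lemma \ref{six} (ii), their leading terms along $t=0$ have unbounded degree.

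The first change is described by the following Lemma, which we prove after the Theorem. We abbreviate $\ul{y}:=(y_4,\dots,y_n)$.

\begin{Lemma}\label{first}
Under the hypotheses of Theorem \ref{A} there is a polynomial model $B=k[t,a,b,\ul{y}]$ with the following properties.

(i) $A\subseteq B[1/t]$ and $L\cap B[1/(tab)]=R$.

(ii) $t/a+t/b\notin P$.

(iii) There are $\alpha,\beta,\eta\in R$ and an integer $e$, which is $1$ in characteristic $0$ and a power of the characteristic otherwise, such that
\[\alpha\in a^e(1+tB)+t^{2e}B,\qquad\beta\in b^e(1+tB)+t^{2e}B,\qquad t^e\eta\in1+tB.\]
\end{Lemma}

\textbf{Proof (Theorem \ref{A}):} \emph{The second change.} Set
\[c:=\frac{ab}{t},\qquad s:=\frac tb,\qquad s':=\frac ta,\qquad C:=B[c],\qquad B_1:=k[s,s',c,\ul{y}].\]
Then $a=sc$, $b=s'c$ and $t=ss'c$. So $B_1$ is a polynomial model with $C\subseteq B_1\subseteq B[1/(tab)]$. We have $C\cong k[t,a,b,c,\ul{y}]/(ab-tc)$, and
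\begin{equation}\label{e1}
B[1/t]\cap B_1=C.
\end{equation}
Indeed, both rings on the left are spanned by Laurent monomials. For $l,m\ge0$, the monomial $t^ia^lb^m=s^{i+l}(s')^{i+m}c^{i+l+m}$ lies in $B_1$ only if $i\ge-\min\{l,m\}$, and then it lies in $C$. By Lemma \ref{first} (i) and (\ref{e1}), $L\cap B_1=R\cap C$.

Put $\rho:=\alpha\beta$ and $\gamma:=\rho\eta$. These are elements of $R$, and Lemma \ref{first} (iii) gives
\begin{equation}\label{e2}
\alpha\equiv a^e,\qquad\beta\equiv b^e,\qquad\gamma\equiv c^e,\qquad\rho/t^e\equiv c^e\pmod{tC}.
\end{equation}

\emph{The third change.} The function $\sigma:=s+s'$ is not in $P$, and $B_1=k[\sigma,s',c,\ul{y}]$. Applying Lemma \ref{loss} six times, we find distinct $\lambda_1,\dots,\lambda_6\in k^*$ such that, with $\pi_j:=\sigma-\lambda_j$ and $g:=\pi_1\cdots\pi_6$,
\begin{equation}\label{e3}
L\cap B_1[1/g]=L\cap B_1=R\cap C.
\end{equation}
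We use the notation of Section \ref{star} for these $\lambda_j$. Let $O_j$ be the localisation of $k[\sigma]$ at $(\pi_j)$.

Choose $D\ge0$ such that the three elements $(\alpha-a^e)/t$, $(\beta-b^e)/t$ and $(\gamma-c^e)/t$ are polynomials of degree $\le D$ in $t,a,b,c,\ul{y}$. Set $N:=D+3e+1$. By the Chinese remainder theorem there are $h\in k[\sigma,1/g]$ and $\varepsilon\in k[\sigma]$ with
\[h+\frac{\lambda_j\mu_j}{\pi_j}\in\pi_jO_j\ \ (\text{all }j),\qquad\varepsilon\in\pi_j^NO_j\ \ (j\le3),\qquad\varepsilon-\sigma\in\pi_j^NO_j\ \ (j\ge4).\]
We define
\[X:=\frac{c-h}{g},\qquad Y:=\frac{s'-\varepsilon}{g^N},\qquad A':=k[\sigma,X,Y,\ul{y}].\]
This is a polynomial model with $A'[1/g]=B_1[1/g]$. Let $w_j$ be the $\pi_j$-adic valuation of $A'$. By (\ref{e3}),
\begin{equation}\label{e4}
R'=L\cap A'=\{f\in R\cap C\mid w_j(f)\ge0\text{ for }j=1,\dots,6\}.
\end{equation}

Let $j\le3$. By the choice of $\varepsilon$ and $h$,
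\begin{equation}\label{e5}
O_j[X,Y,\ul{y}]=O_j[X,s'/\pi_j^N,\ul{y}],\qquad\pi_jc+\lambda_j\mu_j\in\pi_j^2\,(O_j+O_j^*X).
\end{equation}
From $a=(\sigma-s')c$ we also get
\begin{equation}\label{e6}
\lambda_j\ell_j=-(\pi_jc+\lambda_j\mu_j)+s'c.
\end{equation}
Consequently
\begin{equation}\label{e7}
w_j(a)=w_j(c)=-1,\qquad w_j(b)=w_j(t)=N-1,\qquad w_j(\ell_j)\ge2.
\end{equation}
For $j\ge4$ the same formulas hold with $(a,s)$ and $(b,s')$ exchanged.

\emph{Claim 1: $R'\subseteq k[\ul{y}]+tC$.} Let $f\in R'$. We have $C/tC=k[a,b,c,\ul{y}]/(ab)$. So the class of $f$ is given by two polynomials, its restrictions to $t=b=0$ and to $t=a=0$, and these agree on $a=b=0$.

The first restriction is obtained by setting $s'=0$ in $B_1$. After this substitution $\sigma=s$ and $a=sc$, and by (\ref{e5}) the restriction lies in $O_j[X,\ul{y}]$ for each $j\le3$. Consider the $\pi_j$-adic valuation of $O_j[X]$. By (\ref{e5}) and (\ref{e6}), the residue of $\pi_ja$ is the nonzero constant $-\lambda_j^2\mu_j$, and the residue of $\ell_j/\pi_j^2$ is a polynomial of degree one in $X$. Hence this valuation restricts to $v_j$ on $k[a,c]$.

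So the coefficient of each monomial in $\ul{y}$ in the first restriction has $v_j\ge0$ for $j\le3$. The same holds for the second restriction and $j\ge4$. By Lemma \ref{six} (i) all these coefficients are constant, which proves the claim.

\emph{Claim 2: Let $F_m^{(e)}$ arise from $F_m$ by raising the coefficients to the $e$-th power. Then $w_j(\rho)>0$ for all $j$, and}
\[f_m:=\rho\,F_m^{(e)}(\alpha,\beta,\gamma)\in R'\qquad\text{\emph{for all} }m\ge0.\]
Extend $w_j$ to $K^{1/e}$, and consider the point $z:=(\alpha^{1/e},\beta^{1/e},\gamma^{1/e})$. By (\ref{e7}) and the choice of $N$, each of $\alpha-a^e$, $\beta-b^e$, $\gamma-c^e$ has value at least $N-1-D=3e$. So the coordinates of $z$ differ from $a,b,c$ by elements of value $\ge3$. Thus $z$ lies on the $j$-th ray, and $w_j(\rho)\ge(3-1)e=2e$. Lemma \ref{six} (ii) shows that $F_m^{(e)}(\alpha,\beta,\gamma)=F_m(z)^e$ has value $\ge-2e$. As $f_m\in R\cap C$, the claim follows from (\ref{e4}).

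\emph{Conclusion.} Let $\psi:C\to k[c,\ul{y}]$ be the reduction modulo $(t,a,b)$, and consider the ideal $J:=R'\cap t^eC$ of $R'$. By Claim 1, $\psi(R')\subseteq k[\ul{y}]$. If $J$ were finitely generated, the polynomials $\psi(f/t^e)$ with $f\in J$ would therefore have bounded degree in $c$. But $f_m\in J$, and by (\ref{e2})
\[\psi(f_m/t^e)=c^eF_m(0,0,c)^e\]
has degree $e(m+1)$. Hence $R'$ is not noetherian.

Finally, $R\subseteq C[1/t]$, while $\rho\in tC$ and $w_j(\rho)>0$ for all $j$. By (\ref{e4}), for each $f\in R$ we get $\rho^if\in R'$ for $i\gg0$. \hfill $\square$

\textbf{Proof (Lemma \ref{first}):} Write $A=k[x_1,\dots,x_n]$.

\emph{Reduction to three variables.} Choose algebraically independent $q_1,q_2,q_3\in R$, and number the variables so that $q_1,q_2,q_3,x_4,\dots,x_n$ are algebraically independent. After translating $x_4,\dots,x_n$ by constants, the $q_i$ stay algebraically independent on $\Pi:=\{x_4=\dots=x_n=0\}$. Restriction to $\Pi$ then embeds $H:=k[q_1,q_2,q_3]$ into $A_0:=k[\Pi]$.

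Choose $e$ as in (iii) such that all $e$-th powers of elements of $A_0$ are separable over $\Quot(H)$. Let $H'\subseteq A_0$ be the $H$-algebra generated by these powers. There is a nonzero $\Delta\in H$ such that $H'[1/\Delta]$ is finite and \'etale over $H[1/\Delta]$. Fix $\xi\in\Pi(k)$ with $\Delta(\xi)\ne0$. The fibre $Z$ of $\Pi\to\Spec H$ through $\xi$ is finite.

Replace $x_1,x_2,x_3$ by general linear forms in all $n$ variables, add a general constant to $x_1$, and put $t:=x_1$. Using $P\ne K$ and Lemma \ref{loss}, we achieve the following:
\begin{itemize}
\item $t\notin P$ and $L\cap A[1/t]=R$;
\item $t_0:=t(\xi)\ne0$, and $t\ne t_0$ at all other geometric points of $Z$;
\item if $q_1|_\Pi$ has degree $d$, then the monomial $x_2^d$ occurs in it.
\end{itemize}

\emph{A curve through $\xi$.} In $A_0[1/t]$ put
\[z_2:=x_2-x_2(\xi)-(t^2-t_0^2)-(t^{-1}-t_0^{-1}),\qquad z_3:=x_3-x_3(\xi),\qquad I:=(z_2,z_3).\]
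The curve $\Gamma$ defined by $I$ is closed in $\Pi$ and has coordinate ring $k[t^{\pm1}]$. It meets $Z$ only in $\xi$. The function $q_1|_\Gamma$ has poles at both $t=0$ and $t=\infty$. We claim:
\begin{equation}\label{e8}
\text{for }\varphi\in H'\text{ and }m\ge1\text{ there is a }\delta\in H\text{ with }\delta|_\Gamma\ne0\text{ and }\delta\varphi\in H+I^m.
\end{equation}
Let $\mf{n}\subset H$ be the maximal ideal under $\xi$, and $M:=H'/(H'\cap I^m)$. Then $M_{\mf{n}}$ is finite over $H_{\mf{n}}$, and $M/\mf{n}M$ is a quotient of an \'etale $k$-algebra. Since $A_0$ is integral over $H'$, every point of $\Spec M/\mf{n}M$ lies under a point of $\Gamma\cap Z$. So $M/\mf{n}M=k$. By Nakayama's lemma $H_{\mf{n}}\to M_{\mf{n}}$ is surjective, which proves (\ref{e8}).

Taking $\varphi=t^e$ and $m=1$, we see that $t^e\in\Quot(H|_\Gamma)$. Because of the two poles of $q_1$, the ring $k[t^{\pm1}]$ is finite over $H|_\Gamma$. So $(H|_\Gamma)[t^{\pm e}]$ is a finite birational extension of $H|_\Gamma$. If $\theta\ne0$ lies in its conductor, then $\theta^et^{ei}\in H|_\Gamma$ for all $i\in\mbb{Z}$. We thus find an $\eta\in H$ with
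\[\eta\in t^{-e}(1+tk[t])+I.\]
Next take $m=e+1$ and $\varphi=(tz_2)^e$ resp.\ $\varphi=z_3^e$, and replace $\delta$ by a constant multiple of $\delta^e$. This gives $\zeta_2,\zeta_3\in H$ and integers $m_2,m_3$ with
\[\zeta_i\in t^{em_i}(1+tk[t])\,z_i^e+I^{e+1}\qquad(i=2,3).\]

\emph{The model $B$.} For $N_1\gg0$ put
\[a:=z_2/t^{N_1},\qquad b:=z_3/t^{N_1},\qquad\alpha:=\zeta_2\,\eta^{m_2+N_1},\qquad\beta:=\zeta_3\,\eta^{m_3+N_1}.\]
Each of the three fixed error terms above, lying in $I$ resp.\ $I^{e+1}$, is divisible in $k[t,a,b]$ by $t^{N_1-O(1)}$ resp.\ $t^{(e+1)N_1-O(1)}$. Hence (iii) holds on $\Pi$, with $k[t,a,b]$ in place of $B$.

Now regard $a,b$ as elements of $A[1/t]$, given by the same formulas, and regard $\alpha,\beta,\eta\in H$ as elements of $R$. The latter differ from their restrictions to $\Pi$ by elements of $(x_4,\dots,x_n)A$. So (iii) holds for $B:=k[t,a,b,\ul{y}]$, if we set $y_j:=x_j/t^{N_2}$ with $N_2\gg0$. Clearly $B[1/t]=A[1/t]$.

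It remains to adjust $a$ and $b$. Adding elements of $t^2k[t]$ to them changes neither $B$ nor (iii). Since $t\notin P$, one of $a/t^2$ and $a/t^2+t$ is not in $P$; call it $q$. Replace $a$ by $t^2(q-\lambda)$ for a general $\lambda\in k$. Then $L\cap B[1/(ta)]=R$ by Lemma \ref{loss}. Also $a/t=tq-\lambda t\notin P$, because this fails for at most one $\lambda$. Treat $b$ in the same way, applying Lemma \ref{loss} to $B[1/(ta)]$. This gives (i). As $t/a\notin P$, we obtain (ii) after multiplying $a$ by a suitable $\kappa\in k^*$ and $\alpha$ by $\kappa^e$. \hfill $\square$

\begin{Cor}\label{cA}
(i) Let $L$ be minimal with $\td_kL\ge3$. There is a $\tau\in\Aut_kK$ such that $\tau(L)$ is minimal and a counterexample to Hilbert's 14th problem if and only if $K|L$ is not purely inseparable.

(ii) For arbitrary $L$, the ring $L\cap A$ is f.g.\ for all polynomial models $A$ if and only if either $K|L$ is purely inseparable or $\td_k(L\cap A)\le2$ for all $A$.

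(iii) For $n\ge3$, every nontrivial finite group of $k$-automorphisms of $k[x_1,\dots,x_n]$ is conjugate in $\Aut_kK$ to a group whose ring of invariant polynomials is not noetherian.
\end{Cor}

\textbf{Proof:} If $K|L$ is purely inseparable and $A=k[y_1,\dots,y_n]$, then $L\cap A$ lies between $k[y_1^e,\dots,y_n^e]$ and $A$ for some $e$, so it is f.g. Now (i) and (ii) follow from Theorem \ref{A} and Summary \ref{su} (i). For (iii) apply (i) to the fixed field of the group, which is minimal. \hfill $\square$

\begin{Rem}
For $k=\mbb{R}$ these counterexamples have a semialgebraic description, like those in \cite{Kr}. The ring $A'[1/(gt)]=B[1/(tabg)]$ defines a common open subvariety $W$ of $\Spec A'$ and $\Spec A$. Each component of $\Spec A'\smallsetminus W$ has an equation which is linear in one of $\sigma,X,Y$, so it has nonsingular real points. Take an open ball in the real points of $\Spec A'$ which contains such a point of each component, and let $S$ be its intersection with $W(\mbb{R})$, viewed in $(\Spec A)(\mbb{R})=\mbb{R}^n$. An element of $A$ is bounded on $S$ exactly if it has no pole along these components. Hence $B_{\mbb{R}^n}(S)=A\cap A'$ and $R'=L\cap B_{\mbb{R}^n}(S)$.
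\end{Rem}

\section{Realisation of rings of regular functions}

In this section $k$ has characteristic $0$, and $r:=\td_kL$. If there are two dimensions to spare, we can attach an arbitrary divisor at infinity.

\begin{Thm}\label{B}
Suppose $n\ge r+2$, and let $A$ be a polynomial model of $K$.

(i) For any divisorial valuations $v_1,\dots,v_m$ of $L$ there is a polynomial model $A'$ with
\[L\cap A'=A\cap\GO_{v_1}\cap\dots\cap\GO_{v_m}\cap L.\]

(ii) If $U$ is a normal variety with function field $L$ and $\GO(U)\subseteq A$, then there is a polynomial model $A'$ with $L\cap A'=\GO(U)$.
\end{Thm}

\textbf{Idea of construction of $A'$:} We choose a multisection of $K|L$ and extend the valuation to it. Then we modify $A$ until the first $r$ coordinates are \'etale coordinates of the multisection along the divisor in question. The remaining coordinates can be expanded in terms of these, and the truncated expansions define $A'$. The expansions have unwanted denominators, which are removed by the next Lemma.\footnote{For other constructions of endomorphisms of affine space that miss a set of codimension two, see \cite{BT}.}

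\begin{Lemma}\label{avoid}
Let $\Lambda=k[X_1,\dots,X_r]$, let $g\in\Lambda$ be prime, and let $\mf{a}\subseteq\Lambda$ be an ideal whose zero set has codimension $\ge2$. Then there is a polynomial ring $\Lambda'$ in $r$ variables with $\Lambda\subseteq\Lambda'\subseteq\Lambda_{(g)}$, such that $g$ is prime in $\Lambda'$ and $\mf{a}\Lambda'=\Lambda'$.
\end{Lemma}

\textbf{Proof:} We use induction on an integer $j$ such that $\mf{a}$ is generated by polynomials in $X_1,\dots,X_j$. They define a set $\Sigma\subset\mbb{A}^j$ of codimension $\ge2$, which is empty if $j\le1$.

Let $j\ge2$. After permuting $X_1,\dots,X_j$ we may assume $g\notin k[X_1,\dots,X_{j-1}]$. Since $\dim\Sigma\le j-2$, there is a nonzero $q\in\mf{a}\cap k[X_1,\dots,X_{j-1}]$, and $g\nmid q$. For general $\lambda\in k$, the set $\Sigma\cap\{X_j=\lambda\}$ has codimension $\ge2$ in $\mbb{A}^{j-1}$. Also $g|_{X_j=\lambda}$ is coprime to $q$, because a prime factor of $q$ dividing it for infinitely many $\lambda$ would divide $g$.

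Let $\Lambda_1$ be obtained by replacing the variable $X_j$ by $(X_j-\lambda)/q$. Then $\Lambda\subseteq\Lambda_1\subseteq\Lambda[1/q]\subseteq\Lambda_{(g)}$. The element $g$ is prime in $\Lambda_1[1/q]=\Lambda[1/q]$ and coprime to $q$ in $\Lambda_1$. So it is prime in $\Lambda_1$, and $(\Lambda_1)_{(g)}=\Lambda_{(g)}$. The ideal $\mf{a}\Lambda_1$ is generated by $q$ and the restrictions of the given generators to $X_j=\lambda$. Hence the induction hypothesis applies to it. \hfill $\square$

\textbf{Proof (Theorem \ref{B}):} (i): By induction it suffices to treat one valuation $v$. Write $A=k[x_1,\dots,x_n]$ and $R:=L\cap A$. We may assume $R\not\subseteq\GO_v$, since otherwise $A'=A$ works.

Let $d_0\in A$ be a common denominator of finitely many generators of the field $L$. Then $L[x_1,\dots,x_n,1/d_0]$ is a localisation of $A$ and is f.g.\ over $L$. Let $O$ be its localisation at a maximal ideal. Thus $O$ is a local ring of $A$ which contains $L$, and its residue field $E$ is finite over $L$. We write $f\mapsto\bar f$ for the map $O\to E$. Extend $v$ to a divisorial valuation $\nu$ of $E$, normalised to have value group $\mbb{Z}$.

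Since $R\not\subseteq\GO_v$, some $\bar x_i$ has negative value. After a general linear change of variables, we have $x_n\notin L$, $\nu(\bar x_n)<0$, and
\begin{equation}\label{e9}
\text{any $r$ of the $\bar x_i$ are algebraically independent, and any $r+1$ generate $E$.}
\end{equation}

\emph{Step 1: \'etale coordinates.} Choose $s_1,\dots,s_r\in\GO_\nu$ such that the residues of $s_1,\dots,s_{r-1}$ form a transcendence basis of the residue field of $\nu$, and the residue of $s_r$ is a primitive element over the field they generate. Let $g\in k[X_1,\dots,X_r]$ be the irreducible relation between these residues. Adding a uniformiser to $s_r$ if necessary, we get $\nu(g(s_1,\dots,s_r))=1$. These properties persist if the $s_i$ are changed by elements of value $\ge2$.

We arrange $\nu(\bar x_i-s_i)\ge2$ for $i=1,\dots,r$ in turn. By (\ref{e9}) and $n-1\ge r+1$, we can write $s_i=\bar p/\bar q$ with $p,q\in k[x_j:j\ne i]$. Put
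\[x_i':=\frac{x_i+p\,x_n^M+p_1}{q\,x_n^M-\lambda},\qquad\text{so that}\qquad\bar x_i'-s_i=\frac{\bar x_i+\bar p_1+\lambda s_i}{\bar q\,\bar x_n^M-\lambda}.\]
Here $\lambda\in k$, and $p_1$ is in the span $V$ of $1$ and the $x_j$ with $j\ne i$. For $M\gg0$ the denominator on the right is nonzero and the quotient has value $\ge2$, whatever $\lambda$ and $p_1$ are.

As $x_n\notin L$, we can take $M$ with $qx_n^M\notin L$. Then we choose $\lambda$ by Lemma \ref{loss}. The model obtained by replacing $x_i$ by $x_i'$ contains $A$, lies in $O$, and still meets $L$ in $R$.

As $p_1$ varies, $\bar x_i'$ runs through an affine $k$-space whose differences generate the field $E$. So we can choose $p_1$ such that $\bar x_i'$ avoids any finite set of proper subfields of $E|k$. We avoid the relative algebraic closures of the fields generated by $r-1$ of the other $\bar x_j$, and the finitely many proper subfields containing $r$ of the other $\bar x_j$. Then (\ref{e9}) is preserved.

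We call the model reached after these $r$ replacements $A=k[x_1,\dots,x_n]$ again. Now $\Lambda:=k[\bar x_1,\dots,\bar x_r]\subset E$ is a polynomial ring, and we regard $g$ as an element of it. The valuation $\nu$ restricts to the $g$-adic valuation of $\Quot(\Lambda)$, with the same residue field.

\emph{Step 2: expansions.} Choose a f.g.\ $\Lambda$-algebra $D\subset\GO_\nu$ of which $\GO_\nu$ is a localisation, and such that $\bar x_j\in D[1/g]$ for all $j$. After inverting an element, the centre of $\nu$ on $D$ is $gD$. The f.g.\ domains $\Lambda/g\Lambda\subseteq D/gD$ have the same quotient field. So there is a $q_0\in\Lambda\smallsetminus g\Lambda$ with $D[1/q_0]=\Lambda[1/q_0]+gD[1/q_0]$. By iteration, each $\bar x_j$ is a $\nu$-adic limit of elements of $\Lambda[1/(q_0g)]$.

Apply Lemma \ref{avoid} to $\mf{a}=(q_0,g)$. In the resulting ring $\Lambda'$, the element $q_0$ is invertible modulo every power of $g$. Hence
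\begin{equation}\label{e10}
\text{each $\bar x_j$ is a $\nu$-adic limit of elements of $\Lambda'[1/g]$.}
\end{equation}
Fix $d\in\Lambda\smallsetminus g\Lambda$ with $\Lambda'\subseteq\Lambda[1/d]$.

\emph{Step 3: moving the hypersurfaces that will be removed.} Let $G_1,\dots,G_l$ be the prime factors of $dg$, viewed as polynomials in $r$ variables. After a linear change of $x_1,\dots,x_r$, all of them involve the first variable. Since $n-1>r$, there is a nonzero $z\in k[x_2,\dots,x_n]$ with $\bar z=0$. For $f_0\in k[x_2,\dots,x_n]$ of degree $\le1$, replacing $x_1$ by $x_1+zf_0$ changes neither $A$ nor $\bar x_1$. We claim that, for general $f_0$, no element of $L$ has a pole along any of the primes
\[\pi_i:=G_i(x_1+zf_0,x_2,\dots,x_r).\]

As $K$ is transcendental over $L(x_1)$, there is a nonzero derivation $\partial$ of $K$ which kills $L(x_1)$. We may assume $\partial A\subseteq A$. If an element of $L$ has a pole along $\pi_i$, applying $\partial$ to it shows that $\pi_i\mid\partial\pi_i$.

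Let $\Omega$ be an algebraic closure of $k(x_2,\dots,x_n)$, with the partial derivatives $\partial_2,\dots,\partial_n$ extended to it. Let $\varphi\in\Omega$ be a root of $G_i(\,\cdot\,,x_2,\dots,x_r)$. Then $\varphi-zf_0$ is a simple root of $\pi_i$ as a polynomial in $x_1$. By implicit differentiation, $\pi_i\mid\partial\pi_i$ implies that
\[\sum_{j\ge2}(\partial x_j)(\varphi-zf_0,x_2,\dots,x_n)\cdot\bigl(\partial_j\varphi-f_0\,\partial_jz-z\,\partial_jf_0\bigr)=0.\]
The left hand side is a polynomial over $\Omega$ in the $n$ coefficients of $f_0$. By an invertible $\Omega$-linear substitution, we may use $f_0,\partial_2f_0,\dots,\partial_nf_0$ as independent variables instead. The coefficient of $\partial_jf_0$ is then $-z\cdot(\partial x_j)(\varphi-zf_0,x_2,\dots,x_n)$, which is nonzero for some $j$. So the equation fails for general $f_0$, and the claim follows.

We make this replacement of $x_1$. The field $K_0:=k(x_1,\dots,x_r)$ lies in $O$ and maps isomorphically onto $\Quot(\Lambda)$. Using this isomorphism we regard $\Lambda'$, $g$ and $d$ as lying in $K_0$. By the claim, $L\cap A[1/(dg)]=R$. So the polynomial model $A_1:=\Lambda'[x_{r+1},\dots,x_n]$ satisfies
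\begin{equation}\label{e11}
A\subseteq A_1\subseteq O,\qquad L\cap A_1[1/g]=R.
\end{equation}

\emph{Step 4: the model $A'$.} For $N\ge1$, use (\ref{e10}) to choose $h_j\in\Lambda'[1/g]$ with $\nu(\bar x_j-\bar h_j)\ge N$ for $j>r$. Define
\[y_j:=\frac{x_j-h_j}{g^N}\quad(j>r),\qquad A':=\Lambda'[y_{r+1},\dots,y_n].\]
Let $w$ be the $g$-adic valuation of $A'$. It agrees with $\nu$ on $K_0$. Since $A'[1/g]=A_1[1/g]$, (\ref{e11}) gives $L\cap A'=R\cap\GO_w$. It remains to show that $L\cap\GO_w=\GO_v$ for $N\gg0$.

Let $f\in L$. Write it as a quotient of two elements of $A_1$, with a denominator which is a unit in $O$. Substituting $h_j$ for $x_j$ ($j>r$) gives an element $f^{[N]}\in K_0$, which is defined for $N\gg0$. The values of the $h_j$ are bounded below independently of $N$, and both $w(x_j-h_j)$ and $\nu(\bar x_j-\bar h_j)$ are $\ge N$. Therefore
\[\nu\bigl(f-f^{[N]}\bigr)\to\infty\qquad\text{and}\qquad w\bigl(f-f^{[N]}\bigr)\to\infty\qquad(N\to\infty),\]
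the first difference being taken in $E$ and the second in $K$.

Write $\GO_v$ as a localisation of $k[f_1,\dots,f_m]\subset\GO_v$. Choose $N$ such that both values are positive for every $f_i$. Then all $f_i^{[N]}$ and all $f_i$ lie in $\GO_w$. For each polynomial $\Phi$ over $k$,
\[w\bigl(\Phi(f_1,\dots,f_m)\bigr)>0\iff\nu\bigl(\Phi(f_1^{[N]},\dots,f_m^{[N]})\bigr)>0\iff v\bigl(\Phi(f_1,\dots,f_m)\bigr)>0.\]
So $\GO_w$ dominates the valuation ring $\GO_v$, and $L\cap\GO_w=\GO_v$.

(ii): The inclusion $L\subset K$ defines a dominant morphism from a dense open subset of $\Spec A$ to $U$. Its image contains the generic points of all prime divisors of $U$ but finitely many, say those with valuations $v_1,\dots,v_m$. The local ring of any other prime divisor is dominated by a local ring of $A$, so it contains $L\cap A$. Since $U$ is normal and $\GO(U)\subseteq A$, we get $\GO(U)=L\cap A\cap\GO_{v_1}\cap\dots\cap\GO_{v_m}$. Now apply (i). \hfill $\square$

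\section{Appendix}

Here $k$ still has characteristic $0$.

\subsection*{Characterisation of the algebras in Hilbert's 14th problem}

\begin{Char}\label{ch}
For a $k$-algebra $R$ the following are equivalent.

(i) $R\cong L\cap k[x_1,\dots,x_n]$ for some $n$ and some intermediate field $L$ of $k(x_1,\dots,x_n)|k$.

(ii) $R\cong\GO(U)$ for a normal variety $U$, and $R$ embeds into a polynomial ring over $k$ in finitely many variables.

If $m$ variables suffice in (ii), then $n=m+2$ is possible in (i).
\end{Char}

\textbf{Proof:} By Summary \ref{su} (ii), (i) implies (ii). Conversely, the same result allows us to take $U$ quasiaffine, so that its function field is $L:=\Quot(R)$. Embed $R$ into $k[x_1,\dots,x_m]\subset k[x_1,\dots,x_{m+2}]$ and apply Theorem \ref{B} (ii). \hfill $\square$

Together with Summary \ref{su} (iii) this yields the converse to the construction of \cite{Kr}.

\begin{Cor}
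Let $S\subseteq\mbb{R}^n$ be semialgebraic and regular. Then $B_{\mbb{R}^n}(S)$ is isomorphic to the intersection of $\mbb{R}[y_1,\dots,y_{n+2}]$ with a subfield of $\mbb{R}(y_1,\dots,y_{n+2})$ containing $\mbb{R}$. In particular, if $B_{\mbb{R}^n}(S)$ is not f.g., it is a counterexample to Hilbert's 14th problem in its original form.
\end{Cor}

\subsection*{Fields which contain no polynomials}

The second alternative in Corollary \ref{cA} (ii) can occur for fields of any transcendence degree. The proof is an application of the classical method of Noether and Fano.

\begin{Prop}
For every $n\ge1$ there is a subfield $L\subset K$ of finite index, purely transcendental over $k$, such that $L\cap A=k$ for every polynomial model $A$ of $K$.
\end{Prop}

\textbf{Proof:} Let $\varphi:\mbb{P}^1\to\mbb{P}^1$ be a map of degree $d>4n(n+1)$, defined over $k$, whose ramification indices are all $\le2$. It induces a finite endomorphism $\pi$ of $\mathrm{Sym}^n\mbb{P}^1=\mbb{P}^n$ with $\pi^*\GO(1)=\GO(d)$. We identify $K$ with $k(\mbb{P}^n)$ and set $L:=\pi^*K$. For the proof we may assume that $k$ is algebraically closed.

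Suppose that $f\in L\cap A$ is not constant. Its polar divisor on $\mbb{P}^n$ is $D=\pi^*D_0$, where $D_0$ has some degree $m\ge1$. The pullback of $D_0$ to $(\mbb{P}^1)^n$ has multidegree $(m,\dots,m)$, hence multiplicity $\le nm$ at each point. Pulling back along $\varphi\times\dots\times\varphi$ at most doubles multiplicities, and the result is the pullback of $D$ to $(\mbb{P}^1)^n$. So $D$ has multiplicity at most $\mu:=2nm$ everywhere. Therefore the pair $(\mbb{P}^n,D/\mu)$ is log canonical (cf.\ \cite[Prop.~9.5.13]{La}).

Let $\mbb{P}'$ be the projective space completing $\Spec A$. Choose a nonsingular projective $W$ with birational morphisms $p:W\to\mbb{P}^n$ and $W\to\mbb{P}'$. Write
\[K_W=p^*K_{\mbb{P}^n}+\sum a_EE,\qquad p^*D=\sum m_EE,\]
so that $m_E\le\mu(a_E+1)$. Let $\ell\subset W$ be the preimage of a general line in $\mbb{P}'$, and $\delta\ge1$ its degree in $\mbb{P}^n$. From $K_W\cdot\ell=-(n+1)$ we get
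\[(n+1)\delta=n+1+\sum a_E\,(E\cdot\ell).\]
If $E$ is exceptional for $p$, then $a_E\ge1$ and so $m_E\le2\mu a_E$. If $E$ is not exceptional and $m_E>0$, then $f$ has a pole along $E$. Such an $E$ meets $\ell$ only if it is the hyperplane at infinity of $\mbb{P}'$, and then $E\cdot\ell=1$ and $m_E\le\mu$. Hence
\[dm\delta=\sum m_E\,(E\cdot\ell)\le\mu+2\mu\sum a_E\,(E\cdot\ell)\le2\mu(n+1)\delta.\]
This gives $d\le4n(n+1)$, a contradiction. \hfill $\square$

\end{document}
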